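\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{The exact performance factor of one-unit cycles\\ in linear robotic cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    The robotic cell is a basic model of periodic production, in which a single robot moves identical parts through a line of machines.
    A best schedule that repeats after every part, called a one-unit cycle, can be found in polynomial time, but schedules that repeat only after several parts can be faster.
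    We answer two questions on the gap between the two.
    Firstly, we prove that for additive travel times the worst-case ratio of the optimal cycle times is exactly $3/2$.
    The upper bound improves the classical factor $2$, and the lower bound is approached by schedules that repeat after three parts.
    Secondly, we show that there is no gap if the machines are equally spaced and have equal processing times.
    This proves the one-cycle conjecture for regular balanced cells with any number of machines.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The pace of an automated production line is often set by its transport system.
In a robotic cell, one robot takes parts from an input station, moves them through $m$ machines in a fixed order, and drops them at an output station.
There is no storage between the machines.
Such cells are operated periodically, and the planning task is to minimize the cycle time, i.e., the average time per part.
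A schedule that repeats after $k$ parts is called a $k$-unit cycle.
We consider the classical linear layout, in which travel times are additive, and refer to \cite{Brauner2008, DGS2005} for surveys.

One-unit cycles are the easiest to operate and the best understood.
Crama and van de Klundert \cite{CvdK1997} showed that an optimal one can be chosen to be pyramidal and can be computed in time $O(m^3)$.
The \emph{one-cycle conjecture} of Sethi et al.\ \cite{Sethi1992} asserted that one-unit cycles are optimal among all schedules.
It holds for two machines \cite{Sethi1992} and for three \cite{CvdK1999}, but Brauner and Finke \cite{BF2001} refuted it for four.
Their example leaves two questions, both discussed in \cite{Brauner2008}: how much can be lost by using one-unit cycles, and in which cells is nothing lost?
The model and our main tools are set up in Section~\ref{sec:context}.

The first question asks for the \emph{performance factor}, the supremum over all cells of the ratio between the best one-unit cycle time and the best cycle time.
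It is known to be at most $2$.
There are refinements that depend on the distances \cite{BF2001, Brauner2008}, but they do not lower this constant.
For equally spaced machines, Geismar, Dawande and Sriskandarajah obtained the bounds $3/2$ \cite{GDS2005} and $10/7$ \cite{GDS2007}.
To our knowledge, no constant below $2$ was known for arbitrary distances, and the known examples have ratios far below all of these bounds.
In Section~\ref{sec:factor} we prove that the performance factor is exactly $3/2$ (Corollary~\ref{cor:factor}).

For the second question, the natural candidates are the regular balanced cells, where all distances between consecutive stations are equal and all processing times are equal.
For these cells the one-cycle conjecture was established for $m \leq 15$ and left open for larger $m$, see \cite{Brauner2008}.
In Section~\ref{sec:balanced} we prove it for all $m$, together with a formula for the optimal cycle time (Theorem~\ref{thm:balanced}).
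The main step is a bound on the time that the robot must waste whenever it remains near one end of the line for a whole processing time.

Some remaining questions are collected in Section~\ref{sec:outlook}.

\section{Cyclic Scheduling in Robotic Cells}
\label{sec:context}

\subsection{The Robotic Cell Problem}

We use the standard model with identical parts and no upper bound on the time a part may remain on a machine \cite{Sethi1992, CvdK1997}.

\begin{definition}
    A \emph{cell} consists of stations $M_0, \dots, M_{m+1}$ placed along a path, with $m \geq 1$.
    For $0 \leq i \leq m$, \emph{edge} $i$ joins $M_i$ on the left to $M_{i+1}$ on the right, and crossing it takes the robot time $\delta_i \geq 0$.
    The input $M_0$ and the output $M_{m+1}$ have unlimited capacity.
    Each \emph{machine} $M_i$, $1 \leq i \leq m$, holds at most one part and has a processing time $p_i \geq 0$.
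    Loading or unloading a station takes time $\eps \geq 0$.

    The \emph{activity} $A_i$ consists in unloading $M_i$, crossing edge $i$ and loading $M_{i+1}$.
    We number the parts by $j \in \Z$ and write $A_i(j)$ for the execution of $A_i$ on part $j$.
    The \emph{stay} $(i,j)$ is the interval from the end of $A_{i-1}(j)$ to the start of $A_i(j)$.
    A \emph{schedule} is a motion of the robot that executes all $A_i(j)$, one at a time, such that for all $1 \leq i \leq m$ and $j \in \Z$ the executions $A_{i-1}(j)$, $A_i(j)$, $A_{i-1}(j+1)$ occur in this order and the stay $(i,j)$ lasts at least $p_i$.
\end{definition}

\begin{definition}
    A schedule is a \emph{$k$-unit cycle} with \emph{cycle time} $T$ if it is invariant under shifting time by $kT$ and part numbers by $k$.
    We denote by $T_1$ the least cycle time of a one-unit cycle, and by $T^*$ the infimum of the cycle times of all $k$-unit cycles, $k \geq 1$.
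\end{definition}

A $k$-unit cycle is often defined as a periodic sequence of activities, evaluated by its long-run average time per part.
This leads to the same values $T_1$ and $T^*$.
Indeed, the timing constraints of a fixed sequence are periodic difference constraints, so the best long-run average is attained by a timing with the same period as the sequence.

From now on, all schedules are periodic.
By replacing every move between two activities with a direct move followed by waiting, we may assume that the robot stops and turns only at stations, and that it crosses the edges $0$ and $m$ rightwards only when it carries a part.
If some actions take no time, then words such as ``between'' and ``during'' refer to the order of the actions.
Reversing both time and the direction of the path turns a schedule into a schedule of the mirrored cell, with $A_i$ and $A_{m-i}$ exchanged.
This symmetry preserves our assumptions.

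\begin{example}\label{ex:running}
    Let $m = 4$ and $\eps = 0$, with all $\delta_i = 1$ and all $p_i = 4$.
    Repeating the sequence $A_0 A_2 A_4 A_3 A_1$ without waiting, the robot crosses the five edges $2, 4, 2, 4, 2$ times per part.
    The stays at the four machines last $10, 4, 4, 10$, so this is a one-unit cycle with cycle time $14$.
\end{example}

\subsection{The Time Budget of a Schedule}

Between two executions of $A_i$, the robot may or may not make an additional trip across edge $i$.
Avoiding this trip saves travel time, but it confines the robot.

\begin{definition}
    The execution $A_i(j)$ is \emph{cheap} if the robot does not cross edge $i$ rightwards between $A_i(j-1)$ and $A_i(j)$.
    A stay at $M_i$ is \emph{left} if the robot does not cross edge $i$ during it, and \emph{right} if the robot does not cross edge $i-1$ during it.
\end{definition}

The robot is at $M_i$ at both ends of a stay $(i,j)$.
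It therefore remains at or to the left of $M_i$ during a left stay.
During a stay that is both left and right, it waits at $M_i$.

\begin{lemma}\label{lem:cheap}
    Let $A_i(j)$ be cheap.
    If $i \geq 1$, then the stay $(i,j)$ is left.
    If $i \leq m-1$, then the stay $(i+1,j-1)$ is right.
\end{lemma}
\begin{proof}
    Both stays lie between $A_i(j-1)$ and $A_i(j)$.
    The robot ends each of them where it began, so any crossing of edge $i$ during one of them would entail a rightward crossing.
\end{proof}

Fix a schedule with cycle time $T$.
We introduce the following averages per part:
\begin{itemize}
    \item $f_i$ is the fraction of executions of $A_i$ that are cheap, so that $f_0 = f_m = 1$;
    \item $t_i$ is the time spent travelling on edge $i$, or loading and unloading as part of $A_i$;
    \item $z_i$, for $1 \leq i \leq m$, is the time spent waiting at $M_i$, where waiting at $M_0$ is included in $z_1$ and waiting at $M_{m+1}$ is included in $z_m$.
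\end{itemize}
Then $T = \sum_{i=0}^m t_i + \sum_{i=1}^m z_i$.
For $1 \leq i \leq m$ we put
\begin{equation}
    L_i \coloneqq \sum_{h < i} t_h + \sum_{h \leq i} z_h
    \quad\text{and}\quad
    R_i \coloneqq \sum_{h \geq i} t_h + \sum_{h \geq i} z_h .
\end{equation}

\begin{lemma}\label{lem:budget}
    For every edge $i$ we have
    \begin{equation}\label{eq:travel}
        t_i \geq (4 - 2f_i)\,\delta_i + 2\eps,
    \end{equation}
    and for every machine $M_i$ we have
    \begin{align}
        z_i &\geq (f_{i-1} + f_i - 1)\,p_i, \label{eq:wait}\\
        L_i &\geq f_i\,(p_i + 2\delta_{i-1} + 2\eps), \label{eq:left}\\
        R_i &\geq f_{i-1}\,(p_i + 2\delta_i + 2\eps), \label{eq:right}\\
        T &\geq p_i + 2\delta_{i-1} + 2\delta_i + 4\eps. \label{eq:bottleneck}
    \end{align}
\end{lemma}
\begin{proof}
    On average, edge $i$ is crossed rightwards at least $2 - f_i$ times per part, and it is crossed leftwards equally often.
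    This gives \eqref{eq:travel}.

    By Lemma~\ref{lem:cheap}, a fraction of at least $f_i$ of the stays at $M_i$ is left, and a fraction of at least $f_{i-1}$ is right.
    A fraction of at least $f_{i-1} + f_i - 1$ is hence spent waiting at $M_i$, which gives \eqref{eq:wait}.

    Between $A_i(j-1)$ and $A_i(j)$, the robot crosses edge $i-1$ leftwards, executes $A_{i-1}(j)$, and then passes the stay $(i,j)$.
    Together these take at least $p_i + 2\delta_{i-1} + 2\eps$.
    If $A_i(j)$ is cheap, then the stay is left, and all of this time is counted in $L_i$.
    This proves \eqref{eq:left}, and \eqref{eq:right} follows by symmetry.
    For arbitrary $j$, adding the leftward crossing of edge $i$ and the execution $A_i(j)$ itself gives \eqref{eq:bottleneck}.
\end{proof}

The bound \eqref{eq:bottleneck} is classical \cite{CvdK1997}.
The alternative between waiting and travelling behind \eqref{eq:travel} and \eqref{eq:wait} also underlies the lower bounds in \cite{GDS2005}.

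\subsection{Pyramidal Cycles}

All the one-unit cycles that we construct are pyramidal in the sense of \cite{CvdK1997}.

\begin{definition}
    Let $U \subseteq \{1, \dots, m-1\}$, put $\overline{U} \coloneqq U \cup \{0,m\}$, and let $y_1, \dots, y_m \geq 0$.
    In the \emph{pyramidal motion} $(U,y)$, the robot travels from $M_0$ to $M_{m+1}$, executes the activities $A_i$ with $i \in \overline{U}$ in increasing order, and waits for time $y_i$ at each machine $M_i$ on the way.
    It then returns to $M_0$ without waiting, executes the remaining activities in decreasing order as it does so, and starts again.
\end{definition}

Let $c_i \coloneqq 2\delta_i + 2\eps$ for $i \in \overline{U}$, and $c_i \coloneqq 4\delta_i + 2\eps$ otherwise.
The period of the motion is
\begin{equation}
    C = \sum_{i=0}^m c_i + \sum_{i=1}^m y_i .
\end{equation}

\begin{lemma}\label{lem:pyramidal}
    In the pyramidal motion $(U,y)$, the stays at $M_i$ have length
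    \begin{equation}\label{eq:stays}
        \begin{cases}
            y_i
                & \text{if } i-1 \in \overline{U},\ i \in \overline{U},\\[2pt]
            \sum_{h<i} c_h + \sum_{h \leq i} y_h - 2\delta_{i-1} - 2\eps
                & \text{if } i-1 \notin \overline{U},\ i \in \overline{U},\\[2pt]
            \sum_{h \geq i} c_h + \sum_{h \geq i} y_h - 2\delta_i - 2\eps
                & \text{if } i-1 \in \overline{U},\ i \notin \overline{U},\\[2pt]
            C - 2\delta_{i-1} - 2\delta_i - 4\eps
                & \text{if } i-1 \notin \overline{U},\ i \notin \overline{U}.
        \end{cases}
    \end{equation}
    If this length is at least $p_i$ for every $i$, then the motion is a one-unit cycle with cycle time $C$.
\end{lemma}
\begin{proof}
    In the first case, the stay is the wait at $M_i$.
    In the second case, $M_i$ is loaded on the return trip and unloaded on the next outward trip.
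    The stay then covers the waits at $M_1, \dots, M_i$ and all of $c_0 + \dots + c_{i-1}$, except for $A_{i-1}$ and the leftward crossing of edge $i-1$ that precedes it.
    In the third case, the stay likewise covers the waits at $M_i, \dots, M_m$ and all of $c_i + \dots + c_m$, except for $A_i$ and the leftward crossing of edge $i$ that follows it.
    In the last case, the stay covers the whole period except for $A_i$, the move from $M_{i+1}$ to $M_{i-1}$, and $A_{i-1}$.
    Finally, every activity occurs once per period, so that each machine is loaded and unloaded alternately.
\end{proof}

The schedule of Example~\ref{ex:running} is the pyramidal motion with $U = \{2\}$ and $y = 0$.

\section{The Performance Factor of One-Unit Cycles}
\label{sec:factor}

\subsection{Rounding a Schedule}

To obtain a pyramidal cycle from an arbitrary schedule, we round the fractions $f_i$ at the threshold $2/3$, and stretch the time budget of every edge and every machine by $3/2$.
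A small correction is needed where two consecutive edges pass the threshold, because the robot might then have to wait too long between them.

\begin{theorem}\label{thm:upper}
    Every cell satisfies $T_1 \leq \frac32 T^*$.
\end{theorem}
\begin{proof}
    Fix a schedule with cycle time $T$.
    Call edge $i$ \emph{good} if $f_i \geq 2/3$, and in this case put $u_i \coloneqq 3f_i - 2 \in [0,1]$.
    The edges $0$ and $m$ are good, with $u_0 = u_m = 1$.
    Call a machine \emph{enclosed} if both of its edges are good.
    By \eqref{eq:wait}, an enclosed machine $M_i$ satisfies
    \begin{equation}\label{eq:enclosed}
        \tfrac32 z_i \geq \tfrac12 (1 + u_{i-1} + u_i)\, p_i .
    \end{equation}
    A good edge $i \notin \{0,m\}$ is \emph{dropped} if one of its two ends is an enclosed machine with processing time at least $2\delta_i$.
    We choose one such machine as its \emph{witness}.
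    Let $\overline{U}$ be the set of good edges that are not dropped, and let $U \coloneqq \overline{U} \setminus \{0,m\}$.

    Define the \emph{balance} of edge $i$ as $s_i \coloneqq \frac32 t_i - c_i$.
    From \eqref{eq:travel} we obtain
    \begin{equation}\label{eq:balance}
        s_i \geq
        \begin{cases}
            (2 - 3f_i)\,\delta_i \geq 0 & \text{if $i$ is not good},\\
            (4 - 3f_i)\,\delta_i \geq \delta_i & \text{if } i \in \overline{U},\\
            -u_i \delta_i & \text{if $i$ is dropped}.
        \end{cases}
    \end{equation}
    Each edge passes its balance to its ends.
    Edge $0$ passes everything to $M_1$, edge $m$ passes everything to $M_m$, and a dropped edge passes everything to its witness.
    Every other edge passes one half to each end.
    Let $y_i$ be $\frac32 z_i$ plus the amounts received by $M_i$.
    Then $C = \frac32 T$.

    We first check that $y \geq 0$.
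    A machine $M_i$ can receive a negative amount from an edge $h$ only if it is the witness of $h$.
    In that case $M_i$ is enclosed, and the amount is at least $-u_h \delta_h \geq -u_h p_i/2$.
    Hence $y_i \geq 0$ by \eqref{eq:enclosed}.

    It remains to verify that the lengths in \eqref{eq:stays} are at least $p_i$.
    Suppose that $i-1, i \in \overline{U}$, so that $M_i$ is enclosed and receives no negative amount.
    If $i \in \{1,m\}$, then $u_{i-1} = 1$ or $u_i = 1$, and \eqref{eq:enclosed} gives $y_i \geq p_i$.
    Otherwise, since neither edge was dropped, both $\delta_{i-1}$ and $\delta_i$ exceed $p_i/2$.
    By \eqref{eq:enclosed} and \eqref{eq:balance},
    \begin{equation}
        y_i \geq \tfrac12 p_i + \tfrac12 \delta_{i-1} + \tfrac12 \delta_i \geq p_i .
    \end{equation}

    Suppose next that $i-1 \notin \overline{U}$ and $i \in \overline{U}$.
    The machines $M_1, \dots, M_i$ receive the entire balance of all edges $h < i$, a nonnegative amount from edge $i$, and nothing else.
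    Using \eqref{eq:left} and $f_i \geq 2/3$, we find
    \begin{equation}
        \sum_{h<i} c_h + \sum_{h \leq i} y_h \geq \tfrac32 L_i \geq p_i + 2\delta_{i-1} + 2\eps,
    \end{equation}
    as required.
    The case $i-1 \in \overline{U}$, $i \notin \overline{U}$ follows in the same way from \eqref{eq:right}.
    The last case follows from $C \geq T$ and \eqref{eq:bottleneck}.
    By Lemma~\ref{lem:pyramidal} we conclude that $T_1 \leq \frac32 T$.
\end{proof}

\subsection{Constructing Extremal Cells}

For the rounding to be tight, two out of three executions should be cheap on almost all of the line, and the processing times should prevent a one-unit cycle from profiting from cheap executions.
We realize this with machines that serve only as storage.

A \emph{buffer} is a block of six consecutive machines with processing time $0$, joined by edges of length $0$.
For $\eps = 0$ it acts as a queue of capacity six: after each deposit on its first machine or withdrawal from its last machine, the robot moves all parts in the block as far right as possible, in no time.

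\begin{definition}
    For $n \geq 1$, let $\mathcal{C}_n$ be the cell with $\eps = 0$ and layout
    \[
        M_0,\ S_1 \,|\, B,\ S_2 \,|\, B,\ \dots,\ S_n \,|\, B \,|\, S'_n,\ \dots,\ B \,|\, S'_2,\ B \,|\, S'_1,\ M_{m+1}.
    \]
    Here each $B$ is a buffer, each bar is an edge of length $1$, called a \emph{long edge}, and each comma is an edge of length $0$.
    The machines $S_g$ and $S'_g$ have processing time $4(g-1)$.
\end{definition}

Each of the $2n$ machines $S_g$, $S'_g$ is incident with exactly one long edge.
We call such a machine together with its long edge a \emph{stage}.
Consecutive stages are separated by a buffer.

\begin{lemma}\label{lem:one-unit-slow}
    The cell $\mathcal{C}_n$ satisfies $T_1 \geq 8n - 4$.
\end{lemma}
\begin{proof}
    In a one-unit cycle every $f_i$ is $0$ or $1$, and a long edge $i$ with $f_i = 0$ has $t_i \geq 4$.
    If this is the case for the long edges of all of $S_1, \dots, S_n$, then the part of the cell to the left of the central buffer contributes at least $4n$ to the cycle time.
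    Otherwise, let $g$ be maximal such that the long edge $i$ of $S_g = M_i$ has $f_i = 1$.
    Then $L_i \geq 4(g-1)$ by \eqref{eq:left}, and the contribution is at least
    \begin{equation}
        L_i + t_i + 4(n-g) \geq 4n - 2 .
    \end{equation}
    The same bound holds to the right of the central buffer by \eqref{eq:right}.
\end{proof}

\begin{lemma}\label{lem:three-unit-fast}
    The cell $\mathcal{C}_n$ has a $3$-unit cycle with cycle time $16n/3$.
\end{lemma}
\begin{proof}
    A period consists of four passes over the whole cell, without waiting.
    Passes $1$ and $3$ visit the stages from left to right, and passes $2$ and $4$ visit them from right to left.
    At the start of the period, every $S_g$ is full, every $S'_g$ is empty, and every buffer holds three parts.

    To \emph{fill} the machine of a stage means to load it from the preceding buffer or the input.
    To \emph{clear} it means to unload it into the following buffer or the output.
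    Clearing $S_g$ and filling $S'_g$ take the robot rightwards across the long edge, whereas filling $S_g$ and clearing $S'_g$ take no time.
    We write $\rightarrow$ and $\leftarrow$ for crossings of the long edge without a part.
    At each stage, the robot acts as follows.
    \begin{center}
        \begin{tabular}{c|lc|lc}
            pass & stage of $S_g$ & time & stage of $S'_g$ & time \\ \hline
            1 & clear, $\leftarrow$, fill, $\rightarrow$ & 3
              & fill & 1 \\
            2 & $\leftarrow$, clear, $\leftarrow$, fill & 3
              & clear, $\leftarrow$, fill, $\leftarrow$ & 3 \\
            3 & clear & 1
              & $\rightarrow$, clear, $\leftarrow$, fill & 3 \\
            4 & $\leftarrow$, fill & 1
              & clear, $\leftarrow$ & 1
        \end{tabular}
    \end{center}
    Every entry takes the robot through the stage in the direction of the pass.
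    The machine of each stage is filled and cleared alternately, three times per period.
    Each buffer thus has three deposits and three withdrawals per period, so its content remains between $0$ and $6$ and returns to $3$.
    The period lasts $2n \cdot 8 = 16n$.

    We now check the three stays at $S_g$.
    Between the filling in pass $2$ and the clearing in pass $3$, the robot spends $3 + 1$ time units at each of the stages of $S_1, \dots, S_{g-1}$.
    Between the filling in pass $4$ and the clearing in the next pass $1$, it spends $1 + 3$ time units at each of them.
    Both stays therefore last $4(g-1)$.
    The stay from pass $1$ to pass $2$ includes $1 + 3$ time units at each of the stages of $S'_1, \dots, S'_n$, and so lasts at least $4n$.
    Similarly, the stays at $S'_g$ from pass $1$ to pass $2$ and from pass $3$ to pass $4$ last $4(g-1)$, and the stay from pass $2$ to pass $3$ lasts at least $4n$.
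\end{proof}

\begin{corollary}\label{cor:factor}
    The supremum of $T_1/T^*$ over all cells with $T^* > 0$ is $3/2$.
    This remains true if all distances are required to be positive.
\end{corollary}
\begin{proof}
    The upper bound is Theorem~\ref{thm:upper}.
    By Lemmas~\ref{lem:one-unit-slow} and~\ref{lem:three-unit-fast}, the cell $\mathcal{C}_n$ has
    \begin{equation}
        \frac{T_1}{T^*} \geq \frac{8n-4}{16n/3} = \frac32 - \frac{3}{4n}.
    \end{equation}
    Now give all edges of length $0$ a length $\eta > 0$.
    The proof of Lemma~\ref{lem:one-unit-slow} is unaffected.
    The moves of Lemma~\ref{lem:three-unit-fast} still form a schedule, as no stay becomes shorter, and its cycle time tends to $16n/3$ for $\eta \to 0$.
\end{proof}

In particular, the algorithm of \cite{CvdK1997} is a $3/2$-approximation for the optimal cycle time, and this guarantee is tight.
No algorithm that returns a one-unit cycle can have a better one.

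\section{Regular Balanced Cells}
\label{sec:balanced}

A cell is \emph{regular balanced} if $\delta_i = \delta > 0$ for all edges and $p_i = p$ for all machines.
We fix such a cell for this section and write
\begin{equation}
    w \coloneqq 4\delta + 2\eps, \qquad
    T_0 \coloneqq (m-1)w + 4\delta + 4\eps, \qquad
    \varphi(i) \coloneqq \max\{0,\ p - (i-1)w\}.
\end{equation}
The number $T_0$ is the period of the pyramidal motion with $U = \varnothing$ and $y = 0$.

\subsection{The Candidate Cycles}

\begin{definition}
    For $U \subseteq \{1, \dots, m-1\}$, let $e(U)$ be the number of indices $i$ with $i-1, i \in U$.
    For $U \neq \varnothing$ we define
    \begin{equation}
        \tau(U) \coloneqq T_0 - 2\delta\,|U| + p\,e(U) + \varphi(\min U) + \varphi(m - \max U),
    \end{equation}
    and we put $\tau(\varnothing) \coloneqq T_0 + \varphi(m) = \max\{T_0,\ p + 4\delta + 4\eps\}$.
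\end{definition}

\begin{lemma}\label{lem:candidates}
    For every $U$ there is a one-unit cycle with cycle time $\tau(U)$.
\end{lemma}
\begin{proof}
    For $U = \varnothing$, let $y_1 \coloneqq \varphi(m)$ and let all other waits be $0$.
    Then every length in \eqref{eq:stays} equals $(m-1)w + \varphi(m) \geq p$.

    For $U \neq \varnothing$, let $\alpha \coloneqq \min U$ and $\beta \coloneqq \max U$.
    Set $y_1 \coloneqq \varphi(\alpha)$ and $y_m \coloneqq \varphi(m - \beta)$, set $y_i \coloneqq p$ whenever $i-1, i \in U$, and let all other waits be $0$.
    The period is $\tau(U)$.
    In the first case of \eqref{eq:stays} the length is $p$, where for $i \in \{1,m\}$ we use $\varphi(1) = p$.
    Since $c_0 = c_m = 2\delta + 2\eps$ and $c_1 = \dots = c_{\alpha-1} = w$, the length in the second and fourth cases is at least $(\alpha - 1)w + y_1 \geq p$.
    In the third case it is likewise at least $(m - \beta - 1)w + y_m \geq p$.
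\end{proof}

\subsection{The Waste of a Left Stay}

The inequalities \eqref{eq:left} and \eqref{eq:right} are too weak to match Lemma~\ref{lem:candidates}.
They allow the robot to fill a long stay with work on several parts, as it does in $\mathcal{C}_n$.
We show that equal processing times rule this out.

Fix a schedule and an index $1 \leq a \leq m$.
We divide the rightward crossings of the edges $h = 0, \dots, a-1$ into three kinds.
A crossing is \emph{loaded} if it is part of $A_h$.
It is \emph{initial} if $h \geq 1$ and it is the first crossing of edge $h$ in some stay at $M_h$.
All other rightward crossings of these edges are \emph{surplus}.

\begin{definition}
    The \emph{waste} of a time interval is the time in it that the robot spends waiting at $M_0, \dots, M_a$, plus twice the time in it that the robot spends on surplus crossings.
\end{definition}

\begin{lemma}\label{lem:waste}
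    A left stay at a machine $M_i$ with $i \leq a$ has waste at least $\varphi(i)$.
\end{lemma}
\begin{proof}
    We may assume $p > 0$.
    Let $[s_0, s_1]$ be the stay, and let $x(s)$ be the position of the robot at time $s$, with $M_h$ at position $h\delta$.
    On the stay we have $x \leq i\delta$, with equality at both ends.
    Thus $x(s+p) \geq x(s)$ holds for $s = s_1 - p$.
    Let $t$ be the \emph{least} $s \in [s_0, s_1 - p]$ with this property, and let $J \coloneqq [t, t+p]$.
    We bound the waste of $J$.

    We will use the following observation.
    If the occurrences of an action of duration $d$ start at least $p$ apart, then they occupy at most $d$ time units of $J$.
    Indeed, no phase of the action can occur twice in the interior of $J$.

    Since the stay is left and $M_i$ is full, only $A_0, \dots, A_{i-2}$ can be executed in $J$.
    Consecutive executions of such an $A_h$ are separated by a stay at $M_{h+1}$, and so start at least $p$ apart.
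    Therefore $J$ contains at most $2\eps(i-1)$ time units of loading and unloading, and at most $\delta(i-1)$ time units of loaded crossings.

    We claim that two initial crossings of the same edge $h \in \{1, \dots, i-1\}$ that both meet the interior of $J$ also start at least $p$ apart.
    Let them start at times $v < v'$, and let $r$ be the beginning of the stay at $M_h$ that contains the first one.
    By the definition of an initial crossing, $x \leq h\delta$ on $[r,v]$.
    As $v \geq s_0$ and $x(s_0) > h\delta$, we have $r > s_0$.
    The second crossing belongs to a later stay at $M_h$, so $v' \geq r + p$.
    Moreover $v' < t + p$.
    If $v' - v < p$, we would thus have
    \begin{equation}
        s_0 < r \leq v' - p < \min\{v, t\}.
    \end{equation}
    Any $s$ slightly larger than $v' - p$ would then satisfy $s_0 < s < t$ and $x(s) \leq h\delta < x(s+p)$, contrary to the choice of $t$.
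    This proves the claim, and so $J$ contains at most $\delta(i-1)$ time units of initial crossings.

    Finally, $x(t+p) \geq x(t)$ means that in $J$ the robot travels leftwards for at most as long as it travels rightwards.
    Writing $\sigma$ for the waste of $J$, we obtain
    \begin{equation}
        p \leq \sigma + 2\eps(i-1) + 2\bigl(\delta(i-1) + \delta(i-1)\bigr) = \sigma + (i-1)w .
    \end{equation}
    Since waste is nonnegative, the lemma follows.
\end{proof}

Different left stays can overlap and share their waste.
They are nested, however, and this allows us to add up the bounds.
We call $a$ \emph{admissible} if $\varphi(h) - \varphi(h+1) \geq 2\delta$ for all $1 \leq h < a$.
In particular, $a = 1$ is always admissible.

\begin{lemma}\label{lem:end}
    If $a$ is admissible, then
    \begin{equation}
        L_a \geq 2\delta + 2\eps + (a-1)w + \varphi(a) f_a .
    \end{equation}
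\end{lemma}
\begin{proof}
    Let $\ell_h$ be the fraction of stays at $M_h$ that are left, and let $W$ be the average waste per part.
    Every stay at $M_h$ that is not left contains exactly one initial crossing of edge $h$, for $1 \leq h < a$.
    As each edge is crossed equally often in both directions,
    \begin{equation}\label{eq:decomposition}
        L_a = a(2\delta + 2\eps) + 2\delta \sum_{h=1}^{a-1} (1 - \ell_h) + W .
    \end{equation}

    Consider the family of all left stays at $M_1, \dots, M_a$.
    Stays at the same machine are disjoint.
    If left stays at $M_h$ and $M_i$ intersect and $h < i$, then the former is contained in the latter, because the robot is to the right of $M_h$ at both ends of the latter.
    Hence the inclusion-minimal members of the family are pairwise disjoint, and every member contains a minimal one.

    Give a left stay at $M_h$ the weight $\lambda_h \coloneqq \varphi(h) - \varphi(h+1)$ if $h < a$, and $\lambda_a \coloneqq \varphi(a)$ if $h = a$.
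    Charge this nonnegative weight to the earliest minimal member contained in the stay.
    A minimal member at $M_i$ is charged by at most one stay at each of $M_i, \dots, M_a$, and by no other stay.
    Its total charge is thus at most $\lambda_i + \dots + \lambda_a = \varphi(i)$, which by Lemma~\ref{lem:waste} is at most its waste.
    Averaging over a period, and using admissibility and Lemma~\ref{lem:cheap}, we get
    \begin{equation}
        W \geq \sum_{h=1}^{a} \lambda_h \ell_h \geq 2\delta \sum_{h=1}^{a-1} \ell_h + \varphi(a) f_a .
    \end{equation}
    Substituting this into \eqref{eq:decomposition} completes the proof.
\end{proof}

\subsection{The One-Cycle Conjecture}

We apply Lemma~\ref{lem:end} at both ends of the cell, and average over the edges in between.

\begin{theorem}\label{thm:balanced}
    Every regular balanced cell satisfies
    \begin{equation}
        T^* = T_1 = \min\bigl\{\tau(U) \bigm| U \subseteq \{1, \dots, m-1\}\bigr\}.
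    \end{equation}
\end{theorem}
\begin{proof}
    Fix a schedule with cycle time $T$.
    By Lemma~\ref{lem:candidates}, it suffices to find $U$ with $\tau(U) \leq T$.
    Note that by \eqref{eq:bottleneck}, the set $U = \varnothing$ will do whenever $T \geq T_0$.
    This covers $m = 1$, so let $m \geq 2$.

    Let $a$ be the largest admissible index with $a \leq \lfloor m/2 \rfloor$, and let $b \coloneqq m - a \geq a$.
    We have
    \begin{equation}\label{eq:split}
        T = L_a + R_{b+1} + \sum_{i=a}^{b} t_i + \sum_{i=a+1}^{b} z_i .
    \end{equation}
    Lemma~\ref{lem:end} bounds $L_a$.
    Applied to the reversed schedule, it gives the same bound for $R_{b+1}$, with $f_b$ in place of $f_a$.
    By \eqref{eq:travel}, we also have $t_i \geq w - 2\delta f_i$.

    For $q \in \Z$ define
    \begin{equation}
        U_q \coloneqq \{ i \mid a \leq i \leq b,\ A_i(q-i) \text{ is cheap} \}.
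    \end{equation}
    These sets depend periodically on $q$, and $i$ belongs to a fraction $f_i$ of them.
    If $i-1, i \in U_q$, then by Lemma~\ref{lem:cheap} the stay $(i, q-i)$ is both left and right, so the robot waits at $M_i$ for time at least $p$ during it.
    The last sum in \eqref{eq:split} is therefore at least the average of $p\,e(U_q)$.
    Since $2(a-1) + (b-a+1) = m-1$, it follows that $T$ is at least the average over $U = U_q$ of
    \begin{equation}\label{eq:linear}
        T_0 - 2\delta\,|U| + p\,e(U) + \varphi(a)\bigl([a \in U] + [b \in U]\bigr),
    \end{equation}
    where brackets denote indicators.
    Choose $U \subseteq \{a, \dots, b\}$ for which \eqref{eq:linear} is at most $T$.
    If $U = \varnothing$, then $T \geq T_0$ and we are done, so assume $U \neq \varnothing$.

    If $\varphi(a+1) = 0$, then $\varphi(\min U) = \varphi(a)[a \in U]$ and $\varphi(m - \max U) = \varphi(a)[b \in U]$.
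    In this case \eqref{eq:linear} equals $\tau(U)$.

    If $\varphi(a+1) > 0$, then $\varphi(a) - \varphi(a+1) = w > 2\delta$, so that $a+1$ is admissible.
    By the choice of $a$ we must have $a = \lfloor m/2 \rfloor$, and hence $U \subseteq \{a,b\}$.
    As $\varphi(a) > 2\delta$, the value \eqref{eq:linear} is then at least $T_0$, and again $\tau(\varnothing) \leq T$.
\end{proof}

\begin{example}
    In Example~\ref{ex:running} we have $w = 4$, $T_0 = 16$, $\varphi(1) = 4$ and $\varphi(2) = 0$.
    Including the edge $1$ or $3$ in $U$ saves $2$ and costs at least $4$, so the minimum is $\tau(\{2\}) = 14$.
    The cycle $A_0 A_2 A_4 A_3 A_1$ is thus optimal among the $k$-unit cycles for all $k$.
\end{example}

\section{Outlook}
\label{sec:outlook}

The cells $\mathcal{C}_n$ use edges of very different lengths.
For equally spaced machines with arbitrary processing times, our results do not determine the performance factor, and we do not improve the bound $10/7$ of \cite{GDS2007}.
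A version of Lemma~\ref{lem:waste} for unequal processing times may help to close this gap.

It would also be interesting to know how the factor $3/2$ decreases when cycles with up to $k$ units are allowed.
Lastly, all our arguments rely on the fact that every edge separates the cell.
Circular layouts and general metric travel times therefore call for different methods.

\end{document}
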